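\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsfonts,amssymb,bm,mathtools}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\newcommand{\pk}[1]{\mathbb P\left\{#1\right\}}
\newcommand{\E}[1]{\mathbb E\left\{#1\right\}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\IX}{\mathfrak m_X}
\newcommand{\eps}{\varepsilon}

\title[Short proofs for the Gaussian infimum]{Short proofs for the tail of the infimum of Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
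D\k{e}bicki, Hashorva and Novikov recently proved three theorems on the upper
tail of the infimum of a continuous centred Gaussian process on a compact set:
the von Mises condition in the full-contact regime, and exact asymptotics for
dominated and for critical contacts. We give shorter proofs of all three at
full strength. The first reduces to Jensen's inequality, the second to the
arithmetic--geometric mean inequality and compactness, and the third to one
weak limit in $C[0,1]$. The arguments also give an explicit error bound for the
hazard rate and allow infinitely many passive contacts.
\end{abstract}

\maketitle

\section{Introduction}

Let $X(t)$, $t\in\T$, be a continuous centred Gaussian process (GP) with
covariance $R$, indexed by a nonempty compact metric space. We are concerned
with the behaviour as $u\to\infty$ of
\[
 p_\T(u):=\pk{\IX>u},\qquad \IX:=\min_{t\in\T}X(t).
\]
For a finite signed measure $\mu$ on $\T$ write $X_\mu:=\int X\,d\mu$. A
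probability measure $\mu_*$ is \emph{optimal} if it minimises $\Var(X_\mu)$
among probability measures. Fix one and put
\[
 Y:=X_{\mu_*},\qquad \sigma_*^2:=\Var(Y),\qquad S:=\supp(\mu_*).
\]
We always assume $\sigma_*^2>0$. As $\IX\le Y$, this holds whenever
$p_\T(u)>0$ for some $u>0$. Regression on $Y$ gives
\begin{equation}\label{eq:reg}
 X(t)=m(t)Y+Z_*(t),\qquad m(t):=\Cov(X(t),Y)/\sigma_*^2,
\end{equation}
with a continuous centred GP $Z_*$ independent of $Y$. By optimality, $m\ge1$
on $\T$ and $m=1$ on $S$ (Lemma~\ref{lem:basic}). The set $E:=\{m=1\}$ is the
\emph{contact set}, and the points of $P:=E\setminus S$ are the \emph{passive}
contacts.

For finite $\T$ the asymptotics of $p_\T$ are well understood; see
\cite{HH}. For processes, the logarithmic rate was found in \cite{AMS}, exact
asymptotics for very smooth $X$ in \cite{CS}, and the link with small
deviations in \cite{WCS}. The overshoot $u(\IX-u)$ is asymptotically
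exponential for every continuous $X$ with $\sigma_*^2>0$ \cite{HN}.

D\k{e}bicki, Hashorva and Novikov \cite{DHN} went further in three theorems.
Their Theorem~2.1 gives the von Mises condition when $E=\T$. Their Theorems~3.1
and~3.10 give exact asymptotics when $E$ is finite and the contacts are
dominated or critical, respectively. We know of no other proofs of these
results. Here we prove all three, with the following simplifications.

\begin{enumerate}
\item \emph{Full contact.} The hazard rate of $\IX$ and its derivative are given
by the mean and the variance of $Y$ conditional on $\IX>u$. One use of Jensen's
inequality bounds both in terms of $p_\T(u)$. This replaces the Laplace
representation and the truncation estimate in \cite{DHN}, and the bound is
explicit.

\item \emph{Dominated contacts.} The arithmetic--geometric mean inequality
eliminates the level $u$ near $S$, so no rates in $u$ have to be compared.
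Passive contacts are handled by applying \eqref{eq:reg} a second time, in place
of Gordan's alternative. The assumption that $E$ is finite becomes unnecessary.

\item \emph{Critical contacts.} We compactify the half-line on which the tangent
process lives. The theorem is then the continuous mapping theorem for the
minimum on $C[0,1]$. The truncation at a distance $L$, the dyadic estimate
beyond $L$ \cite[Lemma~4.4]{DHN} and the iterated limit in $u$ and $L$ all
disappear.
\end{enumerate}

No result of \cite{DHN} is used in the proofs. Beyond Gaussian regression and
the basic theory of weak convergence, we quote only Dudley's entropy bound,
which is also a tool in \cite{DHN}.

Several ingredients are borrowed. The regressions and the change of variables
in \eqref{eq:master} come from \cite[Section~3]{CS} and \cite{DHN}, as does the
plan of fixing the residual path in the dominated case. Perturbing $\mu_*$ to
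exploit uniqueness is the idea of \cite[Lemma~4.2]{DHN}. The identities
\eqref{eq:moments} are a probabilistic form of those in
\cite[Section~4.1]{DHN}. Gaussian integration by parts for $\IX$, and the
positivity and absence of atoms needed in Lemma~\ref{lem:unique}, appear in
\cite{HN}. Our compactification is modelled on Doob's transformation of
Brownian motion into a bridge \cite{Doob}; weak convergence in weighted norms on
a half-line is also an old device \cite{Mueller}.

Sections~\ref{sec:full} and~\ref{sec:finite} state the theorems, and
Section~\ref{sec:proofs} proves them. The Appendix records the standard facts
that we need. We do not revisit the examples of \cite{DHN} or its
Proposition~2.2 on fractional Brownian motion.

\section{Full-Contact Regime}\label{sec:full}

The first result is \cite[Theorem~2.1]{DHN}, supplemented by the bound
\eqref{eq:explicit}.

\begin{theorem}\label{thm:full}
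Let $E=\T$. Then $\IX$ has a strictly positive $C^\infty$ density $f_\T$ on
$\R$. As $u\to\infty$, the hazard rate $h_\T:=f_\T/p_\T$ and its reciprocal
$a_\T:=1/h_\T$ satisfy
\begin{align}
 h_\T(u)&=\frac u{\sigma_*^2}+o(1),& h_\T'(u)&=\frac1{\sigma_*^2}+o(1),
 \label{eq:h}\\
 a_\T(u)&=\frac{\sigma_*^2}u+o(u^{-2}),& a_\T'(u)&\sim-\frac{\sigma_*^2}{u^2}.
 \label{eq:a}
\end{align}
Moreover, if $\sigma_*=1$, then for all $u\ge1$
\begin{equation}\label{eq:explicit}
 |h_\T(u)-u|+\tfrac12|h_\T'(u)-1|\le e^{-u/2}p_\T(u)^{-1/u}-1 .
\end{equation}
\end{theorem}

\begin{remark}
Any lower bound on the tail now gives a rate in \eqref{eq:h}. If
$\log p_\T(u)\ge-u^2/(2\sigma_*^2)-O(u^\kappa)$ with $0<\kappa<1$, both errors
are $O(u^{\kappa-1})$. For fractional Brownian motion with index $H<1/2$ on
$[a,b]\subset(0,\infty)$, one may take $\kappa=1/(1+H)$ by
\cite[Proposition~2.2]{DHN}.
\end{remark}

\section{Finite Contact Sets}\label{sec:finite}

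In this section $\T\subset\R^d$ and
\[
 \mu_*=\sum_{i=1}^kp_{*,i}\delta_{t_i},\qquad p_{*,i}>0,\qquad
 S=\{t_1,\ldots,t_k\}.
\]
Let $\Sigma_*$ be the covariance matrix of
$\bm X_S:=(X(t_1),\ldots,X(t_k))^\top$. It is nonsingular in both theorems
below: by Lemma~\ref{lem:unique} in the first, and trivially in the second.
Regression on $\bm X_S$ gives
\[
 X(t)=\bm a(t)^\top\bm X_S+Z(t),
\]
where $\bm a$ is continuous and $Z$ is a continuous centred GP independent of
$\bm X_S$. Here $\bm a(t_i)$ is the $i$th unit vector and $Z(t_i)=0$. Since
$m=1$ on $S$, we have $\Sigma_*\bm p_*=\sigma_*^2\bm1$. Hence
\[
 \bm\theta:=\Sigma_*^{-1}\bm1=\bm p_*/\sigma_*^2\in(0,\infty)^k,\qquad
 m(t)=\bm a(t)^\top\bm1.
\]
We compare $p_\T(u)$ with $p_S(u):=\pk{\min_{t\in S}X(t)>u}$ and with
\[
 \Psi(u):=\frac{\prod_{i=1}^k\theta_i^{-1}}{(2\pi)^{k/2}\sqrt{\det\Sigma_*}}\,
 u^{-k}\exp\left(-\frac{u^2}{2\sigma_*^2}\right).
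\]

\subsection{Dominated contacts}
Following \cite{DHN}, call $t_i\in S$ \emph{dominated} if there are positive
constants $\lambda_i,C_i,\beta_i,q_i$ with $q_i<2\beta_i$ such that, for all
$s,t\in\T$ close enough to $t_i$,
\begin{equation}\label{eq:dom}
 m(t)-1\ge\lambda_i\|t-t_i\|^{q_i},\qquad
 \Var(Z(s)-Z(t))\le C_i\|s-t\|^{2\beta_i}.
\end{equation}
For finite $E$ the next result is \cite[Theorem~3.1]{DHN}. We use the convention
$\min\varnothing=+\infty$.

\begin{theorem}\label{thm:dom}
Suppose that $\mu_*$ is the only optimal measure, that $S$ is finite, and that
all points of $S$ are dominated. Then $P$ is compact,
$C:=\pk{\min_PZ>0}$ is positive, and
\[
 p_\T(u)\sim C\,p_S(u)\sim C\,\Psi(u),\qquad u\to\infty.
\]
\end{theorem}

\begin{example}
On $\T=[0,2]$ let $X(t)=\bigl(1+\max(t-t^2,0)\bigr)N+B_H(t)$, where $N$ is
standard normal and $B_H$ is an independent fractional Brownian motion with
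$H>1/2$. The covariance of $B_H$ is positive on $(0,2]^2$, so $\delta_0$ is the
only optimal measure. We have $Z=B_H$ and $P=[1,2]$, and \eqref{eq:dom} holds
with $q_1=1$, $\beta_1=H$. Hence $p_\T(u)\sim\pk{\min_{[1,2]}B_H>0}\pk{N>u}$.
\end{example}

\subsection{Critical rough and smooth contacts}
Now let $\T=[a,b]$ with $a<b$, $\mu_*=\delta_b$ and $E=\{b\}$. Thus
$\sigma_*^2=R(b,b)>0$ and $Z(t)=X(t)-m(t)X(b)$. The endpoint $b$ is
\emph{tangent-critical} if, for some $\beta\in(0,1]$, $A,\lambda>0$ and
$r_0\in(0,b-a]$,
\begin{align}
 \|Z(b-h)-Z(b-h')\|_{L^2}&\le A|h-h'|^\beta,&& h,h'\in[0,r_0],\label{eq:c1}\\
 m(b-h)-1&\sim\lambda h^{2\beta},&& h\downarrow0,\label{eq:c2}\\
 \{r^{-\beta}Z(b-rx)\}_{x\ge0}&\longrightarrow\{W(x)\}_{x\ge0},
 && r\downarrow0.\label{eq:c3}
\end{align}
The convergence in \eqref{eq:c3} is that of finite-dimensional distributions,
and $W$ is a continuous centred GP with $W(0)=0$. The following is
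\cite[Theorem~3.10]{DHN}.

\begin{theorem}\label{thm:crit}
If $b$ is tangent-critical, then
$M:=\inf_{x\ge0}\bigl(W(x)+\lambda x^{2\beta}\bigr)$ lies in $(-\infty,0]$
almost surely, and
\[
 p_\T(u)\sim C_M\,\pk{X(b)>u},\qquad u\to\infty,\qquad
 C_M:=\E{e^{M/R(b,b)}}\in(0,1].
\]
\end{theorem}

\begin{remark}
In the smooth case $\beta=1$ and $W(x)=\eta x$ with $\eta\sim N(0,v^2)$. Then
$M=-\min(\eta,0)^2/(4\lambda)$, and a Gaussian integral gives
$C_M=\frac12+\frac12\bigl(1+v^2/(2\lambda R(b,b))\bigr)^{-1/2}$, which is
\cite[Corollary~3.11]{DHN}.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof for full contact}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
By scaling we may take $\sigma_*=1$. Since $m\equiv1$, we have $\IX=Y-V$ with
$V:=-\min Z_*$ independent of $Y$. Let $\varphi$ be the standard normal density.
Then $f_\T(u)=\E{\varphi(u+V)}$ is positive, and it is smooth because all
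derivatives of $\varphi$ are bounded. Put
$B_u:=\{\IX>u\}=\{Y>u+V\}$. From
\[
 \varphi(v)=\int_v^\infty y\varphi(y)\,dy,\qquad
 \varphi'(v)=\int_v^\infty(1-y^2)\varphi(y)\,dy
\]
we get $f_\T(u)=\E{Y;B_u}$ and $f_\T'(u)=\E{1-Y^2;B_u}$. As
$h_\T'=f_\T'/p_\T+h_\T^2$, it follows that
\begin{equation}\label{eq:moments}
 h_\T(u)=\E{Y\mid B_u},\qquad h_\T'(u)=1-\Var(Y\mid B_u).
\end{equation}
On $B_u$ we have $Y-u>0$. So the inequality $1+x+x^2/2\le e^x$ for $x\ge0$,
followed by Jensen's inequality, gives for $u\ge1$
\[
 1+|h_\T(u)-u|+\tfrac12|h_\T'(u)-1|
 \le\E{e^{Y-u}\mid B_u}
 \le\left(\frac{\E{e^{u(Y-u)}}}{p_\T(u)}\right)^{1/u}
 =e^{-u/2}p_\T(u)^{-1/u}.
\]
This is \eqref{eq:explicit}. For each $\delta>0$, Lemma~\ref{lem:basic}(ii) gives
\[
 p_\T(u)\ge\pk{V<\delta}\pk{Y>u+\delta}=e^{-u^2/2-\delta u+O(\log u)}.
\]
Hence $\limsup_{u\to\infty} e^{-u/2}p_\T(u)^{-1/u}\le e^\delta$ for every
$\delta>0$, and \eqref{eq:h} follows. Finally $a_\T=1/h_\T$ and
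$a_\T'=-h_\T'/h_\T^2$ give \eqref{eq:a}.
\end{proof}

\subsection{Proofs for finite contact}

Both theorems start from the same change of variables. Let $\xi_1,\ldots,\xi_k$
be exponential with rates $\theta_1,\ldots,\theta_k$, independent of each other
and of $Z$. Put
\[
 F_u(t):=u(m(t)-1)+Z(t)+\bm a(t)^\top\bm\xi/u.
\]
This is $X(t)-u$ with $\bm X_S$ replaced by $u\bm1+\bm\xi/u$. The event
$\{\IX>u\}$ forces $\bm X_S=u\bm1+\bm x/u$ with $\bm x\in(0,\infty)^k$, and at
such a point the exponent in the density of $\bm X_S$ is
\[
 -\frac{u^2}{2\sigma_*^2}-\bm\theta^\top\bm x
 -\frac{\bm x^\top\Sigma_*^{-1}\bm x}{2u^2}.
\]
Integrating over $\bm x$ and using bounded convergence, we obtain
\begin{equation}\label{eq:master}
 \frac{p_\T(u)}{\Psi(u)}
 =\E{e^{-\bm\xi^\top\Sigma_*^{-1}\bm\xi/(2u^2)};\ \min_\T F_u>0}
 =\pk{\min_\T F_u>0}+o(1).
\end{equation}
Since $F_u>0$ on $S$, the same formula with $S$ in place of $\T$ gives
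$p_S(u)\sim\Psi(u)$. It remains in each case to find the limit of
$\pk{\min_\T F_u>0}$.

\begin{lemma}\label{lem:unique}
If $\mu_*$ is the only optimal measure and $S$ is finite, then $\Sigma_*$ is
nonsingular. If also $P$ is compact, then $\pk{\min_PZ>0}>0$ and
$\pk{\min_PZ=0}=0$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a finite signed measure on $E$, nonnegative on $P$, with
$X_\gamma=0$ a.s. Its total mass is
$\int m\,d\gamma=\Cov(X_\gamma,Y)/\sigma_*^2=0$. So $\mu_*+\eps\gamma$ is an
optimal probability measure for small $\eps>0$, and therefore $\gamma=0$.

Taking $\gamma$ on $S$ shows that $\Sigma_*$ is nonsingular. Now let $P$ be
compact and nonempty. Taking $\gamma=\nu-\sum_i(\int a_i\,d\nu)\delta_{t_i}$
shows that $\Var(\int Z\,d\nu)>0$ for every probability measure $\nu$ on $P$.
Thus \eqref{eq:reg} applies to the process $Z$ on $P$, and gives
$Z=\widetilde m\widetilde Y+\widetilde Z$ with $\widetilde m\ge1$ and
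$\widetilde Y$ a nondegenerate normal variable independent of $\widetilde Z$.
The sign of $\min_PZ$ is that of
$\widetilde Y+\min_P(\widetilde Z/\widetilde m)$, and the latter variable has a
strictly positive density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
By \eqref{eq:dom} each $t_i$ is isolated in $E$, so $P$ is compact and
Lemma~\ref{lem:unique} applies. Let
$\omega_n:=\sup\{|Z(t)|:t\in\T,\ \|t-t_i\|\le2^{-n}\}$. Lemma~\ref{lem:dudley},
used near $t_i$ with $q_i/2<\alpha<\beta_i$, gives
$\E{\omega_n}=O(2^{-n\alpha})$. Hence $\sum_n2^{nq_i/2}\omega_n<\infty$ a.s., and
by \eqref{eq:dom}, almost surely,
\begin{equation}\label{eq:small}
 Z(t)^2=o(m(t)-1),\qquad t\to t_i,\quad i=1,\ldots,k.
\end{equation}

Fix an outcome for which \eqref{eq:small} holds and $\min_PZ\ne0$. The function
$\ell(t):=\bm a(t)^\top\bm\xi$ is continuous, with $\ell(t_i)=\xi_i>0$. So $S$
has an open neighbourhood $U$ in $\T$ on which $\ell>0$ and $Z^2\le(m-1)\ell$.
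On $U$, for every $u>0$,
\[
 |Z|\le\sqrt{u(m-1)\cdot\ell/u}\le\tfrac12\bigl(u(m-1)+\ell/u\bigr),
 \qquad\text{and hence}\qquad F_u>0.
\]

If $Z>0$ on $P$, the increasing open sets $\{n(m-1)+Z>0\}$ cover the compact set
$\T\setminus U$. Thus $n(m-1)+Z\ge c$ on that set for some $n$ and $c>0$, and
$F_u\ge c-\|\ell\|_\infty/u>0$ there for all large $u$. If instead $Z(s)<0$ for
some $s\in P$, then $F_u(s)\to Z(s)<0$. So the indicator of
$\{\min_\T F_u>0\}$ converges a.s.\ to that of $\{\min_PZ>0\}$, and
\eqref{eq:master} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Here $k=1$, $\bm a=m$, and $\xi$ is exponential with mean $R(b,b)$. The function
\[
 \Lambda(h):=h^{-2\beta}(m(b-h)-1),\qquad\Lambda(0):=\lambda,
\]
is continuous and positive on $[0,b-a]$, by \eqref{eq:c2} and $E=\{b\}$. Put
$r_u:=u^{-1/(4\beta)}$ and take $u$ so large that $r_u\le r_0$. On $[a,b-r_u]$ we
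have $u(m-1)\ge\sqrt u\min\Lambda$, so a.s.\ $F_u>0$ there for all large $u$. We
therefore need only consider $[b-r_u,b]$.

For $y\in[0,1]$ write $x=(1-y)/y\in[0,\infty]$ and
$h_u(y):=\min(u^{-1/\beta}x,r_u)$. Define the continuous processes
\begin{align*}
 G_u(y)&:=y^{2\beta}uZ(b-h_u(y)),\\
 Q_u(y)&:=G_u(y)+(1-y)^{2\beta}\Lambda(h_u(y))+y^{2\beta}m(b-h_u(y))\xi.
\end{align*}
Then $Q_u(y)\ge y^{2\beta}uF_u(b-h_u(y))$, with equality when
$u^{-1/\beta}x\le r_u$, and $Q_u(0)>0$. Hence $F_u>0$ on $[b-r_u,b]$ if and only
if $\min_{[0,1]}Q_u>0$.

For $0<y<z\le1$, the bound \eqref{eq:c1} and $Z(b)=0$ give
\begin{align*}
 \|G_u(y)-G_u(z)\|_{L^2}
 &\le Ay^{2\beta}\left(\frac{z-y}{yz}\right)^\beta
     +A(z^{2\beta}-y^{2\beta})z^{-\beta}\\
 &\le A(z-y)^\beta+2A(z^\beta-y^\beta)\le3A(z-y)^\beta.
\end{align*}
By continuity the bound extends to $y=0$. As $G_u(0)=0$,
Lemma~\ref{lem:dudley} shows that the laws of $G_u$ are tight in $C[0,1]$. On
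$(0,1]$ their finite-dimensional distributions converge to those of
$y^{2\beta}W(x)$, by \eqref{eq:c3} with $r=u^{-1/\beta}$. So $G_u$ converges
weakly in $C[0,1]$ to a process that vanishes at $0$ and has the law of
$y^{2\beta}W(x)$ on $(0,1]$. Continuity of the limit at $0$ says that
$W(x)=o(x^{2\beta})$ a.s.\ as $x\to\infty$. Thus $-\infty<M\le W(0)=0$.

Since $h_u\le r_u\to0$, we have $\Lambda(h_u)\to\lambda$ and $m(b-h_u)\to1$
uniformly on $[0,1]$. Taking $W$ independent of $\xi$, we conclude that
$Q_u\Rightarrow Q$ in $C[0,1]$, where
\[
 Q(0)=\lambda>0,\qquad
 Q(y)=y^{2\beta}\bigl(W(x)+\lambda x^{2\beta}+\xi\bigr),\quad 0<y\le1.
\]
Almost surely $M+\xi\ne0$, and then $\min Q$ has the sign of $M+\xi$. The
continuous mapping theorem gives
\[
 \pk{\min_{[0,1]}Q_u>0}\longrightarrow\pk{\xi>-M}=\E{e^{M/R(b,b)}},
\]
and the theorem follows from \eqref{eq:master}.
\end{proof}

\appendix
\section{Auxiliary Results}

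Both lemmas are standard. For part (i) of the first, see also
\cite[Theorem~4.3]{AMS}.

\begin{lemma}\label{lem:basic}
Let $X$ be a continuous centred GP on a nonempty compact metric space.
\begin{enumerate}
\item[(i)] An optimal measure $\mu_*$ exists. If $\sigma_*^2>0$, then $m\ge1$,
with equality on $\supp(\mu_*)$.
\item[(ii)] $\pk{\|X\|_\infty<\delta}>0$ for every $\delta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The covariance is continuous, so $\Var(X_\mu)$ is weakly continuous on the
compact set of probability measures. The derivative of
$\Var((1-\eps)Y+\eps X(t))$ at $\eps=0$ equals $2\sigma_*^2(m(t)-1)$, and it is
nonnegative by optimality. Equality on the support follows from
$\int m\,d\mu_*=1$ and continuity.

(ii) By separability of $C(\T)$, some open ball of radius $\delta/2$ has
positive probability. Two independent copies $X',X''$ then both lie in it with
positive probability, and $(X'-X'')/\sqrt2$ has the law of $X$.
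\end{proof}

We use Dudley's entropy bound \cite{Dudley} in the form of
\cite[Corollary~1.3.4]{AT}. Let $G$ be a continuous centred GP on a compact set
$D$, let $d_G(s,t):=\|G(s)-G(t)\|_{L^2}$, and let $N(\eps)$ be the least number
of $d_G$-balls of radius $\eps$ that cover $D$. Then, with a universal constant
$K$,
\begin{equation}\label{eq:dudley}
 \E{\sup_{d_G(s,t)\le\delta}|G(s)-G(t)|}
 \le K\int_0^\delta\sqrt{\log N(\eps)}\,d\eps .
\end{equation}

\begin{lemma}\label{lem:dudley}
Let $D\subset\R^d$ be compact with diameter at most $1$, and let
$0<\alpha<\beta$. If $G$ is a continuous centred GP on $D$ with
$d_G(s,t)\le A\|s-t\|^\beta$, then
\[
 \E{\sup_{\|s-t\|\le r}|G(s)-G(t)|}\le c(d,\alpha,\beta)\,Ar^\alpha,
 \qquad 0<r\le1.
\]
In particular, the laws of all such processes on $D=[0,1]$ with $G(0)=0$ and
common $A,\beta$ are tight in $C[0,1]$.
\end{lemma}

\begin{proof}
Comparing volumes gives $N(\eps)\le(1+2(A/\eps)^{1/\beta})^d$. With
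$\delta=Ar^\beta$, the integral in \eqref{eq:dudley} is therefore at most
$c(d,\beta)Ar^\beta\sqrt{\log(2/r)}$. Tightness follows from Markov's inequality
and the Arzel\`a--Ascoli theorem; see \cite[Theorem~7.3]{Bill}.
\end{proof}

\end{document}
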